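\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\rA}{\mathrm{A}}

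\title[Reflection groups and smooth quotients]{Reflection groups and smooth quotients of principally polarized abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, in every characteristic, the principally polarized abelian varieties $(A,\Theta)$ endowed with a group $G\subseteq\aut(A,\Theta)$ generated by pseudoreflections. Over $\C$, this hypothesis says that $A/G$ is smooth at the image of the origin. We then determine when the whole quotient is smooth. This extends a theorem of Auffarth and Lucchini Arteche and adds a case missing from it. We also classify the smooth quotients of Jacobians by arbitrary groups of polarized automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\Theta)$ be a principally polarized abelian variety over an algebraically closed field $k$ of characteristic $p\geq0$, and let $G$ be a subgroup of the finite group $\aut(A,\Theta)$ of its polarized group automorphisms. For $k=\C$, Auffarth and Lucchini Arteche \cite{ALA22} studied the triples $(A,\Theta,G)$ for which $A/G$ is smooth. Such a $G$ is a \emph{reflection group}: it is generated by \emph{pseudoreflections}, that is, by elements $s$ with $\dim(1-s)A=1$. This condition is much weaker than smoothness, since in characteristic $0$ it only says that $A/G$ is smooth at the image of the origin. The aim of this article is to classify all triples under the weaker hypothesis, with no restriction on $p$.

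The main result (Theorem \ref{main}) reads as follows.

\begin{theorem}\label{intro main}
A subgroup $G\subseteq\aut(A,\Theta)$ is a reflection group if and only if $(A,\Theta,G)$ is a product of monomial triples and of a triple obtained by the gluing construction from the blocks listed in Definition \ref{blocks}.
\end{theorem}

A \emph{monomial triple} is a power $E^n$ of an elliptic curve, with its product polarization $\Theta_n$ and a reflection group of monomial matrices. The \emph{blocks} are explicit polarized abelian varieties attached to the Weyl groups, to four further infinite series and to thirteen exceptional groups. One of the series and six of the exceptional groups occur only in characteristic $2$, $3$ or $5$. The \emph{gluing construction} starts with a product $X$ of blocks and a polarized abelian variety $Y$ with trivial action, and divides $X\times Y$ by a maximal isotropic subgroup scheme (see Section \ref{sec gluing}).

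Among these triples we single out those with smooth quotient (Section \ref{sec smooth}).

\begin{theorem}\label{smooth}
Let $G\subseteq\aut(A,\Theta)$. Then $A/G$ is smooth if and only if $(A,\Theta,G)$ is a product of triples $(E^n,\Theta_n,\Delta^n\rtimes\fS_n)$, with $\Delta$ a subgroup of $\aut(E,0)$, and of a glued triple $(B,\Theta_B,W)$ such that
\begin{enumerate}
\item each block has type $\rA_n$, or has type $G(4,2,2)$ with $p\neq2$;
\item the product of the blocks embeds in $B$.
\end{enumerate}
\end{theorem}

For $k=\C$ and blocks of type $\rA_n$, this is the description given in \cite[Theorem 3.5]{ALA22}. The group $G(4,2,2)$ of order $16$ is excluded there, but it does occur, already on the Jacobian of the Fermat quartic. Remark \ref{missing} explains the discrepancy.

Let us place these results among earlier ones. Smooth quotients of unpolarized complex abelian varieties are classified in \cite{ALA20,ALAQ}. Crystallographic reflection groups were classified by Popov \cite{Popov} over $\C$ and by Rains \cite{Rains} in all characteristics. The actions underlying our blocks are of this kind, and we borrow from these works the use of root curves and of the cover that they generate. What we determine is which of these actions fit inside a principally polarized variety, with which induced polarization, and how they are assembled. The blocks attached to Weyl groups go back to Looijenga \cite{Loo}, and principally polarized varieties with a Weyl group action were constructed in \cite{CGR}. The gluing is that of \cite[\S9]{Debarre} and \cite{ALA22}, except that $X$ need not embed, as in Kneser's gluing of root lattices. Pseudoreflections of geometric origin on Prym varieties are studied in \cite{ALN,Sha}.

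For a Jacobian $J_C$, the article \cite{ALA22} treats subgroups of $\aut(C)$, and its corrigendum observes that bielliptic curves give further smooth quotients. We settle the general case. An involution $\sigma$ of $C$ is \emph{bielliptic} if $C/\sigma$ has genus $1$.

\begin{theorem}\label{jac}
Let $C$ be a smooth projective curve of genus $g\geq2$ and let $G\subseteq\aut(J_C,\Theta_C)$ be non-trivial. Then $J_C/G$ is smooth if and only if $G$ is generated by elements $-\sigma$ with $\sigma$ bielliptic, and its type as a reflection group is:
\begin{enumerate}
\item $\rA_1$, if $g=2$ or $g\geq6$;
\item $\rA_1$, $\rA_2$, or $G(4,2,2)$ with $p\neq2$, if $g=3$;
\item $\rA_1$, $\rA_1^2$, $\rA_2$, $\rA_1\times\rA_2$ or $\rA_3$, if $g=4$;
\item $\rA_1$ or $\rA_1^2$, if $g=5$.
\end{enumerate}
All these cases occur over $\C$.
\end{theorem}

In what follows, a polarization $\Xi$ on an abelian variety $X$ of dimension $n$ is an ample numerical class. We write $\lambda_\Xi:X\to\hat X$ for the associated isogeny, $K(\Xi)$ for its kernel, and $\chi(X)=\Xi^n/n!$, so that $K(\Xi)$ has order $\chi(X)^2$. Abelian subvarieties carry the restricted polarization. Kernels and intersections are scheme-theoretic.

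\section{Preliminary results: reflection groups, curves and quotients}

We first state the classification results that we use. Let $\HH$ be the real quaternion algebra, with basis $1,i,j,ij$, and let $Q_8=\langle i,j\rangle$. For finite groups $[T,T]\subseteq T'\subseteq T\subset\HH^*$, let $G_n(T,T')$ be the group of monomial $n\times n$ matrices whose non-zero entries lie in $T$ and have product in $T'$. Thus $G(m,e,n)=G_n(\mu_m,\mu_{m/e})$. The symbols $G_4,\ldots,G_{37}$ denote the exceptional groups of Shephard and Todd.

\begin{theorem}[\cite{ST,Cohen}]\label{cohen}
Let $W$ be a finite irreducible reflection group of $\HH^n$ with $n\geq3$. Assume that its reflections have order $2$, and that the product of two distinct reflections has order $2$, $3$, $4$ or $6$. Then $W$ is conjugate to a Weyl group or to one of
\begin{gather*}
G(m,m,n)\ (m=3,4,6),\quad G(4,2,n),\quad G(6,3,n),\quad G_n(Q_8,\pm1),\\
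G_{24},\ G_{29},\ G_{31},\ G_{33},\ G_{34},\quad W(\mathsf Q),\ W(\mathsf S_1),\ W(\mathsf S_2),\ W(\mathsf S_3),\ W(\mathsf U).
\end{gather*}
\end{theorem}

Indeed, by \cite[Theorems 2.9, 3.6 and 4.2]{Cohen}, an irreducible reflection group of rank at least $3$ is complex, or is some $G_n(T,T')$, or is one of the seven groups $W(\mathsf Q),\ldots,W(\mathsf U)$. In the second case our hypotheses force $T'\subseteq\{\pm1\}$, so $T$ is cyclic or $Q_8$. The groups $G_{25},G_{26},G_{32}$ contain reflections of order $3$, while $G_{23},G_{27},G_{30},W(\mathsf R),W(\mathsf T)$ contain two reflections with product of order $5$ (see also \cite[\S7]{BST}). The group $W(\mathsf Q)$ has rank $3$ and order $12096$. The corrections to Cohen's tables made in \cite{Taylor,Waldron} concern rank $2$, which we will treat directly.

\begin{theorem}\label{curves}
\leavevmode
\begin{enumerate}
\item An indecomposable principally polarized abelian variety of dimension $2$ or $3$ is the Jacobian of a smooth curve $C$ \cite{OU}. Its automorphism group is generated by $\aut(C)$ and $-1$ (Torelli).
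\item If $C$ has genus $2$ and $\aut(C)/\{\pm1\}$ strictly contains $\fS_3$, then $p\neq2$, and either $C$ is $y^2=x^6-1$, $p\neq3,5$ and this group is $\fS_3\times\fS_2$, or $C$ is $y^2=x^5-x$ and this group is $\fS_4$ for $p\neq5$ and $\mathrm{PGL}_2(\mathbb F_5)\cong\fS_5$ for $p=5$ \cite[\S8]{Igusa}.
\item If $C$ has genus $3$ and $|\aut(C)|\geq16\cdot3^4$, then $p=3$, $C$ is the Fermat quartic, and $\aut(C)$ is the simple group $\mathrm{PSU}_3(3)$ of order $6048$ \cite{Sti}.
\end{enumerate}
\end{theorem}

We also need two standard consequences of smoothness, valid for wild actions too. The \emph{inertia group} of a prime divisor is the subgroup fixing it pointwise.

\begin{lemma}\label{descent}
Let a finite group $G$ act faithfully on a smooth projective variety $V$, and assume that $V/G$ is smooth.
\begin{enumerate}
\item Each stabilizer $G_x$ is generated by inertia groups of divisors through $x$.
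\item Let $\cL$ be a $G$-linearized line bundle which has, at the generic point of every prime divisor, a generator invariant under the inertia group. Then $|G|$ divides $\cL^n\cdot X$ for every $G$-stable subvariety $X$ of dimension $n$ on which $G$ acts faithfully. This applies to $\cO_V(D)$ if $D$ is an invariant divisor whose components have trivial inertia.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N\subseteq G_x$ be generated by these inertia groups. Near the image of $x$, the map $V/N\to V/G$ is \'etale in codimension one, hence \'etale by purity of the branch locus. Its local degree is $[G_x:N]$, so $N=G_x$.

(2) Let $\pi:V\to V/G$ be the quotient map. The sheaf $\mathcal N=(\pi_*\cL)^G$ is reflexive of rank one, hence invertible. By hypothesis $\pi^*\mathcal N\to\cL$ is an isomorphism in codimension one, and therefore everywhere. The degree of $X\to\pi(X)$ is a multiple of $|G|$, and the projection formula concludes.
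\end{proof}

\section{Reflection groups of principally polarized abelian varieties}

We begin by describing pseudoreflections and splitting off the elliptic factors. We then introduce the blocks and their gluing, and prove that nothing else appears. The last two subsections deal with smoothness and with moduli.

\subsection{Roots and elliptic factors}

Let $(X,\Xi)$ be a polarized abelian variety. We identify elliptic curves with their duals, and for a homomorphism $f:E\to X$ we put $f^\dagger=\hat f\lambda_\Xi:X\to E$. Then $f^\dagger f=\deg f^*\Xi$. A \emph{curve of degree $e$} in $X$ will mean a one-dimensional abelian subvariety $\iota_E:E\hookrightarrow X$ with $\Xi\cdot E=e$. A \emph{root} is a curve of degree $2$. It defines a pseudoreflection of order $2$,
\begin{equation}\label{sE}
s_E=1-\iota_E\iota_E^\dagger\in\aut(X,\Xi).
\end{equation}
The fixed scheme of $s_E$ is $\ker\iota_E^\dagger$, which contains $K(\Xi)$.

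For roots $E,F$ we define the \emph{pairing} $\langle E,F\rangle=\iota_E^\dagger\iota_F:F\to E$, and we call its degree $d(E,F)$. If $E\neq F$, the pullback of $\Xi$ to $E\times F$ is ample with $\chi=4-d(E,F)$. Hence $d(E,F)$ is $0$, $1$, $2$ or $3$. Composing with $\iota_E$ and $\iota_F$, one checks that
\begin{equation}\label{anti}
s_Es_F+s_Fs_E=d(E,F)-2\quad\text{on the surface }E+F,
\end{equation}
so $s_Es_F$ has order $2$, $3$, $4$ or $6$ respectively.

\begin{lemma}\label{pseudo}
Let $(A,\Theta)$ be principally polarized, let $s\in\aut(A,\Theta)$ be a pseudoreflection and let $E=(1-s)A$. Either $E$ has degree $1$, splits off as a polarized factor, and $s$ acts on this factor only; or $E$ is a root and $s=s_E$.
\end{lemma}

\begin{proof}
Since $\Theta$ is principal, $D=\ker\iota_E^\dagger$ is the dual of $A/E$, hence an abelian variety. It is stable under $s$, so $(1-s)D$ lies in the finite scheme $D\cap E$ and is zero. Thus $1-s=\iota_Eu\iota_E^\dagger$ with $0\neq u\in\End(E)$. Let $e$ be the degree of $E$ and $\zeta=s|_E$. Then $1-\zeta=eu$. Now $\deg(1-\zeta)\leq4$, with equality only for $\zeta=-1$. So either $e=1$ and $A=E\times D$, or $e=2$ and $u=1$.
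\end{proof}

\begin{definition}
A triple $(E^n,\Theta_n,G)$, $n\geq1$, is \emph{monomial} if $G$ is generated by $\fS_n$ and by some matrices $\diag(u,1,\ldots,1)$ and $\diag(v,v^{-1},1,\ldots,1)$ with $u,v\in\aut(E,0)$.
\end{definition}

Such a $G$ is a reflection group. If $p\neq2,3$, it is some $G(m,e,n)$ with $m\in\{1,2,3,4,6\}$.

\begin{proposition}\label{split}
If $G\subseteq\aut(A,\Theta)$ is a reflection group, then $(A,\Theta,G)$ is a product of monomial triples and of a triple $(B,\Theta_B,G_B)$, where $B$ has no curve of degree $1$ and $G_B$ is a reflection group.
\end{proposition}

\begin{proof}
Two distinct curves $E,F$ of degree $1$ are orthogonal, because the pullback of $\Theta$ to $E\times F$ has $\chi=1-\deg(\iota_E^\dagger\iota_F)>0$. Hence $A=E_1\times\cdots\times E_t\times B$ as a polarized variety, where the $E_a$ are all the curves of degree $1$.

The degree of a root $E$ is the sum of the contributions of these factors, and $B$ cannot contribute $1$. So either $E\subseteq B$, or $E$ is the graph of an isomorphism between two of the $E_a$. In the latter case $s_E$ acts on these two factors as $(x,y)\mapsto(v^{-1}y,vx)$ for an isomorphism $v$. By Lemma \ref{pseudo}, $G$ is therefore the product of a reflection group of $B$ and of one reflection group for each $G$-orbit in $\{E_1,\ldots,E_t\}$. In an orbit of length $n$, choose $n-1$ such exchanges forming a spanning tree, and use them to identify the curves. They then generate $\fS_n$, and the resulting triple is monomial.
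\end{proof}

\subsection{The gluing construction}\label{sec gluing}

Let $\cO$ be one of the rings in Table \ref{table}, where $\omega$ is a primitive cube root of unity, $\alpha=(1+\sqrt{-7})/2$ and $\cH$ is the Hurwitz order. Let $E$ be an elliptic curve with an embedding $\cO\subseteq\End(E)$. Such a curve exists for all $p$ if $\cO$ is commutative, and exactly for $p=2$ if $\cO=\cH$. If $L$ is a positive definite integral Hermitian right $\cO$-lattice of rank $n$, its Gram matrix defines a polarization on $L\otimes_\cO E\cong E^n$ with $\chi=\det L$ (the Moore determinant if $\cO=\cH$).

\begin{table}[ht]
\begin{tabular}{lcccc}
\hline
$W$ & rank & $|W|$ & $\cO$ & $\det L$\\
\hline
$G(3,3,n)$ & $n\geq3$ & $3^{n-1}n!$ & $\Z[\omega]$ & 3\\
$G(4,4,n)$ & $n\geq3$ & $4^{n-1}n!$ & $\Z[i]$ & 2\\
$G(4,2,n)$ & $n\geq2$ & $2\cdot4^{n-1}n!$ & $\Z[i]$ & 2\\
$G_n(Q_8,\pm1)$ & $n\geq2$ & $2\cdot8^{n-1}n!$ & $\cH$ & 2\\
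$G_{24}$ & 3 & 336 & $\Z[\alpha]$ & 1\\
$G_{29}$, $G_{31}$ & 4 & 7680, 46080 & $\Z[i]$ & 1\\
$G_{33}$ & 5 & 51840 & $\Z[\omega]$ & 2\\
$G_{34}$ & 6 & 39191040 & $\Z[\omega]$ & 1\\
$W(\mathsf S_1)$ & 4 & 6912 & $\cH$ & 2\\
$W(\mathsf S_2)$, $W(\mathsf S_3)$ & 4 & 82944, 3317760 & $\cH$ & 1\\
$W(\mathsf U)$ & 5 & 27371520 & $\cH$ & 1\\
\hline
\end{tabular}
\medskip
\caption{The lattice blocks.}\label{table}
\end{table}

Each group $W$ in the table has a classical root lattice $L$, which we now recall (see \cite{LT,Nebe,Cohen}). For the four infinite series it is
\[L_n(\cO)=\{x\in\cO^n : x_1+\cdots+x_n\in\varpi\cO\}\]
with the standard form, where $\varpi=1-\omega$ if $\cO=\Z[\omega]$ and $\varpi=1+i$ otherwise. Here we put $v=(1,-1,0,\ldots,0)$. Each remaining group has a single conjugacy class of reflections, and $L$ is the $\cO$-span of the orbit of a root vector $v$ with $\langle v,v\rangle=2$.

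For the exceptional complex groups, $L$ is integral because $\langle v,wv\rangle=\tr(w)-\tr(ws_v)$, where $s_v$ is the reflection in $v$. For $G_{24}$ it has a basis $v_1,v_2,v_3\in Wv$ with $\langle v_1,v_2\rangle=\langle v_1,v_3\rangle=-1$ and $\langle v_2,v_3\rangle=\alpha$. The other determinants can be read off from reflection subgroups of full rank: $G_{29}\subset G_{31}$ contain $G(4,4,4)$ and $\rA_4$; $G_{34}$ contains $G(3,3,6)$ and $\rA_6$; and $G_{33}$, the stabilizer of a root vector of $G_{34}$, contains $\rA_5$ and $\mathrm D_4\times\rA_1$.

For the exceptional quaternionic groups we use the form $\frac12\sum\bar x_ay_a$. The $36$ root lines of $\mathsf S_1$ are the $W(\mathrm D_4)$-images of those of $(1+i,1+i,0,0)$ and $v=(1,i,j,ij)$. Its lattice has the basis
\[v,\quad(1+i,1+i,0,0),\quad(1+i,0,1+i,0),\quad(1+i,0,0,1+i)\]
(cf.\ \cite[\S7.1]{BST}). Adjoining $(2,0,0,0)$ generates $\mathsf S_2$ and gives the Barnes--Wall lattice, whose vectors of norm $2$ form $\mathsf S_3$. Adjoining instead $((i+j+ij)c,c,c,c,1)\in\HH^5$, with $c=(1+i)/2$, gives an integral lattice of determinant $1$. The five reflections then generate a finite irreducible group containing $W(\mathsf S_1)$, which by Cohen's classification is $W(\mathsf U)$.

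We will use two properties of these lattices in rank at least $3$.
\begin{itemize}
\item[(L1)] $L$ is spanned by $Wv$, and every reflection of $W$ has a root vector of norm $2$ in $L$.
\item[(L2)] The ring generated by the numbers $\langle v,wv\rangle$, $w\in W$, equals $\cO$ if $\cO$ is commutative, and contains $Q_8$ if $\cO=\cH$.
\end{itemize}
The first follows from the descriptions above. For the second, in $G_n(T,T')$ take $wv=(q,0,-1,0,\ldots)$ with $q\in T$. This also settles $G_{29},G_{31},G_{33},G_{34}$, which contain $G(4,4,3)$ or $G(3,3,3)$. For $G_{24}$ use $\langle v_2,v_3\rangle$. In $W(\mathsf S_1)$ there is a reflection $s$ with $\langle v,sv\rangle=1$, and $vq\in W(\mathrm D_4)v$ for all $q\in Q_8$; so $\langle v,svq\rangle=q$ lies in the ring. The last three groups contain $W(\mathsf S_1)$.

\begin{definition}\label{blocks}
A \emph{block} is a triple $(X,\Xi,W)$ of one of the following kinds.
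\begin{enumerate}
\item \emph{Weyl blocks.} Take a connected Dynkin diagram, an elliptic curve $E_a$ for each vertex, and for each edge $ab$ of multiplicity $m$ a pair of dual isogenies $\varphi_{ab},\varphi_{ba}$ of degree $m$ between $E_a$ and $E_b$. Then $X=\prod E_a$, the matrix of $\lambda_\Xi$ has entries $2$ on the diagonal, $-\varphi_{ab}$ at the edges and $0$ elsewhere, and $W=\langle s_{E_a}\rangle$ is the Weyl group. Here $\chi(X)$ is the determinant of the Cartan matrix.
\item \emph{Lattice blocks.} $X=L\otimes_\cO E$, with $W$, $\cO$, $L$ as in Table \ref{table}.
\item \emph{Jacobian blocks.} $(X,\Xi)=(J_C,\Theta_C)$ and $-1\in W$, where
\[\begin{array}{lll}
C:y^2=x^6-1, & p\neq2,3, & W/\{\pm1\}=\fS_3\times\fS_2;\\
C:y^2=x^5-x, & p\neq2, & W/\{\pm1\}=\fS_4;\\
C:y^2=x^5-x, & p=5, & W/\{\pm1\}=\fS_5;\\
C:x^4+y^4+z^4=0, & p=3, & W/\{\pm1\}=\mathrm{PSU}_3(3).
\end{array}\]
\end{enumerate}
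\end{definition}

In every block, $W$ is generated by involutions $s_E$ attached to roots. For (3), note that a double cover $f:C\to E$ with involution $\sigma$ gives a root $f^*E$ with $s_E=1-f^*f_*=-\sigma$. In genus $2$ the listed groups $W/\{\pm1\}$ are generated by involutions of $\PP^1$ fixing no branch point, and both lifts of such an involution are bielliptic. On the quartic every involution is bielliptic.

The block of type $\rA_n$ is the kernel of the sum map $E^{n+1}\to E$, with the restriction of $\Theta_{n+1}$ and the permutation action of $\fS_{n+1}$. It is the block used in \cite{ALA22}.

Now let $(X,\Xi_X,W)$ be a product of blocks, and let $(Y,\Xi_Y)$ be a polarized abelian variety with trivial action of $W$. Either of $X$ and $Y$ may be zero. Let
\[\Gamma\subseteq K(\Xi_X)\times K(\Xi_Y)\]
be a subgroup scheme of order $\chi(X)\chi(Y)$, isotropic for the commutator pairing, with $\Gamma\cap Y=0$. A line bundle descends along an isogeny exactly when the kernel is an isotropic subgroup scheme of its group $K$ \cite[\S23]{Mum}. So $\Xi_X\boxtimes\Xi_Y$ descends to a principal polarization $\Theta_B$ on $B=(X\times Y)/\Gamma$. By \eqref{sE}, $W$ acts trivially on $\Gamma$. Hence it acts on $(B,\Theta_B)$ as a reflection group.

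\begin{definition}
We call $(B,\Theta_B,W)$ a \emph{glued triple}.
\end{definition}

Every product of blocks occurs in a glued triple. For instance, take $Y=0$ and $\Gamma$ maximal isotropic \cite[\S23, Theorem 4]{Mum}.

\subsection{The Main Theorem}

\begin{theorem}\label{main}
Let $(A,\Theta)$ be a principally polarized abelian variety over $k$ and let $G\subseteq\aut(A,\Theta)$. Then $G$ is a reflection group if and only if
\[(A,\Theta,G)\cong\prod_{a=1}^t(E_a^{n_a},\Theta_{n_a},G^{(a)})\times(B,\Theta_B,W),\]
where the first $t$ triples are monomial and the last one is glued. Moreover, $B$ can be taken without curves of degree $1$.
\end{theorem}

The idea is to recover the blocks from the roots. Let $(B,\Theta_B)$ be principally polarized without curves of degree $1$, and let $G\subseteq\aut(B,\Theta_B)$ be a reflection group. The \emph{roots of $G$} are the roots $E$ with $s_E\in G$. Join two of them when their pairing is non-zero, and let $\Phi$ be a connected component of this graph.

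Following \cite[\S2.1]{Rains}, let $X(\Phi)$ be the quotient of $\prod_{E\in\Phi}E$ by the largest abelian subvariety killed by the sum map to $B$. The map $X(\Phi)\to B$ is finite, and we polarize $X(\Phi)$ by pulling back $\Theta_B$. Each $E\in\Phi$ embeds in $X(\Phi)$ as a root, and the pairings are unchanged. The group $W(\Phi)=\langle s_E:E\in\Phi\rangle\subseteq G$ acts faithfully on $X(\Phi)$ through \eqref{sE}.

\begin{proposition}\label{is block}
The polarized variety $X(\Phi)$ with the action of $W(\Phi)$ is a block.
\end{proposition}

\begin{proof}
Write $X=X(\Phi)$, $W=W(\Phi)$ and $n=\dim X$. Since $B$ has no curve of degree $1$, neither does $X$. By Lemma \ref{pseudo}, the pseudoreflections in $W$ are exactly the $s_E$ with $E\in\Phi$. We will repeatedly use the following fact.
\begin{itemize}
\item[($*$)] An isogeny $q:X'\to X$ along which every $\iota_E$, $E\in\Phi$, lifts is an isomorphism.
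\end{itemize}
Indeed, $\prod E\to X$ then lifts to $X'$. The kernel of $\prod E\to X$ is an abelian variety, so it maps to zero in the finite scheme $\ker q$. Hence $q$ has a section.

\smallskip
\emph{Step 1: Weyl groups.} Suppose that $W$ is generated by $s_{E_1},\ldots,s_{E_n}$, where the $d(E_a,E_b)$ are the edge multiplicities of a Dynkin diagram. The pairings define a Weyl block $\prod E_a$ with an equivariant isogeny to $X$. Every reflection of a Weyl group is conjugate to a simple one, so all roots lift and ($*$) applies. This covers $n=1$.

\smallskip
\emph{Step 2: $n=2$ and $d(E,F)=3$ for some $E,F\in\Phi$.} Then $\chi(X)=1$, and by Theorem \ref{curves}(1) we have $X=J_C$ and $W\subseteq\aut(C)$. The group $\langle s_E,s_F\rangle$ is dihedral of order $12$, contains $-1$, and has image $\fS_3$ modulo $\pm1$. If it equals $W$, Step 1 applies. Otherwise Theorem \ref{curves}(2) applies. For $p\neq5$ we get $W=\aut(C)$, since $\fS_3$ is maximal in $\fS_3\times\fS_2$ and in $\fS_4$. For $p=5$, pseudoreflections map to involutions of $\mathrm{PGL}_2(\mathbb F_5)$ without fixed points in $\PP^1(\mathbb F_5)$, that is, to transpositions of $\fS_5$. Thus $W/\{\pm1\}$ is $\fS_3\times\fS_2$, $\fS_4$ or $\fS_5$, and each of these is unique up to conjugacy. As the two curves of genus $2$ in Definition \ref{blocks} are isomorphic for $p=5$, we obtain a Jacobian block in all cases.

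\smallskip
\emph{Step 3: $n=2$ and $d$ never takes the value $3$.} If $d=1$ for all pairs of distinct roots, then \eqref{anti} gives $(\sum s_E)^2=N(3-N)/2$, where $N=|\Phi|$. The left side is the square of a self-adjoint element, so $N\leq3$ and we have type $\rA_2$.

Otherwise some pair has $d\in\{0,2\}$, and $-1\in W$. For $E\in\Phi$ we then have $-s_E=s_{E'}$ with $E'\in\Phi$, and $d(E',F)=4-d(E,F)$ by \eqref{anti}. So $d$ does not take the value $1$ either. The pseudoreflections of $W$ are therefore $\pm s_1,\ldots,\pm s_r$, with $r\geq2$ and the $s_a$ pairwise anticommuting. If $r=2$ we have type $\mathrm B_2$. Let $r\geq3$, let $E_a$ be the root of $s_a$, and put $E=E_1$. The element $z=s_1s_2s_3$ commutes with $s_1,s_2,s_3$, and $z^2=-1$.

If $r=3$, then $z$ is central. The ring $\cO=\Z[z]\cong\Z[i]$ acts on every root, and the pairings are $\cO$-linear. On such a curve the only $\cO$-stable subgroup scheme of order $2$ is $\ker(1+i)$. (For $p=2$ the curve is supersingular and has only one subgroup scheme of order $2$.) Hence all roots are $\cO$-linearly isomorphic to $E$, and the pairings become elements of the commutant of $i$ in $\End(E)$, which is $\cO$.

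If $r\geq4$, then $z$ and $s_1s_2s_4$ generate a group $Q_8$ acting faithfully on $E$. So $p=2$, $\End(E)=\cH$, and all roots are isomorphic to $E$, the only supersingular curve. Here we put $\cO=\cH$.

In both cases the pairings have even norm, so they lie in the two-sided ideal $\mathfrak p=(1+i)\cO$. After changing an identification by a unit, the Gram matrix of $E_1,E_2$ is
\[M=\begin{pmatrix}2&1+i\\1-i&2\end{pmatrix},\]
which is the Gram matrix of the basis $(1,1),(1+i,0)$ of $L_2(\cO)$. The entries of $M^{-1}$ lie in $\mathfrak p^{-1}$. So for each $F\in\Phi$ the coordinates $M^{-1}(\langle E_1,F\rangle,\langle E_2,F\rangle)^t$ of $\iota_F$ in the basis $\iota_{E_1},\iota_{E_2}$ lie in $\cO$. By ($*$), $X=L_2(\cO)\otimes_\cO E$. The reflections in the vectors of norm $2$ of $L_2(\cO)$ generate $G(4,2,2)$, of order $16$, or $G_2(Q_8,\pm1)$, of order $32$. This group contains $W$. It equals $W$, because $\langle s_1,s_2\rangle$ has order $8$ and each of $s_3,s_4$ enlarges the group generated by the previous ones.

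\smallskip
\emph{Step 4: $n\geq3$.} Choose $E\in\Phi$ and an embedding $\End(E)\subset\HH$. Since $X$ is isogenous to $E^n$, the space
\[V=\Hom(E,X)\otimes_{\End(E)}\HH\]
has dimension $n$. It carries the positive definite Hermitian form $f^\dagger f'$. The group $W$ acts faithfully on $V$, its reflections are the $s_F$ with $F\in\Phi$, and it is irreducible because $\Phi$ is connected. As all roots are isogenous, this representation does not depend on $E$. Theorem \ref{cohen} applies, and Weyl groups were treated in Step 1.

Suppose that $W$ is in Table \ref{table}, and let $E$ be the root corresponding to $v$. Identify $V$ with $L\otimes_\cO\HH$ isometrically and equivariantly. Then $v=\iota_Eu$ for a unit quaternion $u$, so
\[u\langle v,wv\rangle u^{-1}=\iota_E^\dagger w\iota_E\in\End(E)\qquad(w\in W).\]
By (L2), $u\cO u^{-1}\subseteq\End(E)$. For $\cO=\cH$ we use here that a non-commutative $\End(E)$ is a maximal order, and that $\cH$ is the only maximal order containing $Q_8$. By (L1), the map $x\mapsto xu^{-1}$ sends $L$ into $\Hom(E,X)$. This gives an equivariant isogeny
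\begin{equation}\label{isog}
L\otimes_\cO E\to X
\end{equation}
compatible with the polarizations. Again by (L1), each $F\in\Phi$ is the image of $E$ under a vector of norm $2$ of $L$. Since $F$ has degree $2$, this map $E\to F$ is an isomorphism. So $F$ lifts, and \eqref{isog} is an isomorphism by ($*$).

If $W$ is $G(6,6,n)$ or $G(6,3,n)$, construct \eqref{isog} in the same way for the subgroup $G(6,6,n)$. Here the orbit of $v$ spans $L=\Z[\omega]^n$. This lattice has vectors of norm $1$, which give curves of degree $1$ in $X$, a contradiction.

There remains $W=W(\mathsf Q)$. Consider first the Jacobian of the Fermat quartic in characteristic $3$. It carries the reflection groups $\pm\mathrm{PSU}_3(3)\supset\pm\mathrm{PSL}_2(7)$, of orders $12096$ and $336$. No group found in rank at most $2$ has order divisible by $7$, so both are irreducible of rank $3$. Theorem \ref{cohen} identifies them as $W(\mathsf Q)$ and $G_{24}$. Thus $G_{24}$ is a reflection subgroup of $W(\mathsf Q)$. Returning to $X$, the isogeny \eqref{isog} for this subgroup shows that $\chi(X)=1$. Having no elliptic factor, the threefold $X$ is indecomposable. By Theorem \ref{curves}(1) and (3), it is the last Jacobian block.
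\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that monomial and glued triples carry reflection groups. For the converse, by Proposition \ref{split} we may assume that $A=B$ has no curve of degree $1$. By Lemma \ref{pseudo}, $G$ is generated by the involutions attached to its roots. Let $\Phi_1,\ldots,\Phi_r$ be the connected components of the set of these roots. Put $X=\prod X(\Phi_a)$, and let $Y\subseteq B$ be the complementary abelian subvariety of the image of $X$.

The images of the $X(\Phi_a)$ and $Y$ are pairwise orthogonal. Hence $X\times Y\to B$ is an isogeny, $\Theta_B$ pulls back to the product polarization, and $G=\prod W(\Phi_a)$ acts factor by factor and trivially on $Y$. The kernel $\Gamma$ is isotropic, has order $\chi(X)\chi(Y)$ and meets $Y$ trivially. By Proposition \ref{is block}, the triple is glued.
\end{proof}

Over $\C$, the groups of the first two Jacobian blocks are $G(6,3,2)$ and $G_{12}$. We obtain the following.

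\begin{corollary}
An irreducible complex reflection group acts faithfully on some complex principally polarized abelian variety, with its reflections acting as pseudoreflections, if and only if it is a Weyl group, a group $G(m,e,n)$ with $m\in\{3,4,6\}$, or one of $G_{12}$, $G_{24}$, $G_{29}$, $G_{31}$, $G_{33}$, $G_{34}$.
\end{corollary}

\subsection{Smooth quotients}\label{sec smooth}

We now prove Theorem \ref{smooth}, starting with the two kinds of blocks that appear in it.

\begin{lemma}\label{good blocks}
Let $(X,\Xi,W)$ be a block of type $\rA_n$, or of type $G(4,2,2)$ with $p\neq2$. Then $X/W$ is smooth and $\chi(\cO_{X/W})=1$.
\end{lemma}

\begin{proof}
In type $\rA_n$ the quotient is the linear system $|(n+1)[0]|\cong\PP^n$ on $E$.

Let $W=G(4,2,2)$ and $L=L_2(\Z[i])$. Since $|W|$ is invertible in $k$, by the Chevalley--Shephard--Todd Theorem it suffices to show that all stabilizers are generated by reflections. Every element of $W$ other than $1$ and the six reflections has a power equal to $-1$. So only the points of $X[2]\cong L/2L$ need to be checked. The four points of $K(\Xi)\cong(1+i)L/2L$ are fixed by $W$. The other twelve are the classes of the twelve pairs $\pm x$ of vectors of norm $2$, since non-zero vectors of $(1+i)L$ and $2L$ have norm at least $4$ and $8$. The stabilizer of such a class is $\{w:wx=\pm x\}=\{\pm1,\pm s_x\}$, which is generated by the reflections $\pm s_x$.

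Finally, $-1$ acts as $-1$ on $H^1(X,\cO_X)$, and a reflection acts as $-1$ on $H^2(X,\cO_X)$. So the higher cohomology of $\cO_{X/W}$ vanishes.
\end{proof}

The other blocks are ruled out by descending theta divisors.

\begin{lemma}\label{divis}
Let $(B,\Theta)$ be principally polarized without curves of degree $1$, and let $W\subseteq\aut(B,\Theta)$ be a reflection group with $B/W$ smooth. Let $X'\subseteq B$ be the sum of the roots of $W$, and let $n=\dim X'$.
\begin{enumerate}
\item $|W|$ divides $2^nn!\,\chi(X')$.
\item If $W$ is generated by $n$ pseudoreflections, or if $p=2$ and its roots are supersingular, then $|W|$ divides $n!\,\chi(X')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The prime divisors with non-trivial inertia are the abelian varieties $D_E=\ker\iota_E^\dagger$, for $E$ a root of $W$. The inertia group of $D_E$ is $\langle s_E\rangle$. For a line bundle $M$ of class $\Theta$, let $\Theta_M$ be its unique effective divisor. It does not contain $D_E$, because $(\Theta_M-D_E)\cdot E=2-4<0$ and effective divisors on $B$ are nef.

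Write $\iota=\iota_E$. We expand $(1-\iota\iota^\dagger)^*M$ using the biadditive bundle $m^*M\otimes p_1^*M^{-1}\otimes p_2^*M^{-1}$ on $B\times B$, where $m$ is the sum map. By the definition of $\iota^\dagger$, its pullback under $(1,-\iota\iota^\dagger)$ is $(\iota^\dagger)^*\cO_E(-2[0])$. Hence
\[s_E^*M\cong M\otimes(\iota^\dagger)^*\big([-1]^*(M|_E)\otimes\cO_E(-2[0])\big).\]
So $s_E$ preserves $\Theta_M$ as soon as $M|_E\cong\cO_E(2[0])$.

For (2), we claim that one $M$ satisfies this condition for a generating set of $W$. If $W=\langle s_{E_1},\ldots,s_{E_n}\rangle$, then $\prod E_a\to X'$ is an isogeny. So $\Pic^0(B)\to\prod\Pic^0(E_a)$ is surjective, and we can adjust $M$. In the supersingular case any symmetric $M$ works, as the roots have no points of order $2$. Now apply Lemma \ref{descent}(2) to $\Theta_M$ and $X'$.

For (1), the bundle $\cL=M\otimes[-1]^*M$ does not depend on $M$. It is therefore $W$-invariant, and we linearize it so that $W$ acts trivially on the fiber at $0$. Then $s_E$ acts trivially on $\cL|_{D_E}$, since $D_E$ is a complete variety through $0$. Given $E$, choose $M$ with $\Theta_M$ invariant under $s_E$. The section of $\cL$ with divisor $\Theta_M+[-1]^*\Theta_M$ is an eigenvector of $s_E$ that does not vanish identically on $D_E$. So it is invariant, and it generates $\cL$ at the generic point of $D_E$. Lemma \ref{descent}(2) applies to $\cL\equiv2\Theta$.
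\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
The quotient of $E^n$ by $\Delta^n\rtimes\fS_n$ is the $n$-th symmetric power of the curve $E/\Delta$, which is smooth. Consider a glued triple satisfying (1) and (2). After the faithfully flat base change $Y\to B/X$, the morphism $B/W\to B/X$ becomes the projection $(X/W)\times Y\to Y$. By Lemma \ref{good blocks} it is a smooth morphism, so $B/W$ is smooth.

Conversely, assume that $A/G$ is smooth. Then $G$ is a reflection group by Lemma \ref{descent}(1). We decompose the triple as in the proof of Theorem \ref{main}; each factor has a smooth quotient.

\smallskip
\emph{The monomial factors.} Let $(E^n,\Theta_n,G)$ be one of them, and put $\Delta=\{u:\diag(u,1,\ldots,1)\in G\}$. Then $\Delta^n$ is normal in $G$, and $\bar G=G/\Delta^n\supseteq\fS_n$ acts faithfully on $(E/\Delta)^n$. Let $D$ be the sum of the $n$ divisors on which one coordinate equals the image of $0$. It is invariant, and $D^n=n!$. An element of $G$ fixing a component of $D$ pointwise is diagonal with $n-1$ entries in $\Delta$, so it lies in $\Delta^n$. By Lemma \ref{descent}(2), $|\bar G|$ divides $n!$. Hence $G=\Delta^n\rtimes\fS_n$.

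\smallskip
\emph{Condition (1).} Let $(B,\Theta_B,W)$ be the glued factor and $(X_a,W_a)$ one of its blocks. We first check that $B/W_a$ is smooth. Let $Y_a\subseteq B$ be complementary to the image of $X_a$, so that $W_a$ is the pointwise stabilizer of $Y_a$ in $W$. For $x\in B$ and general $y\in Y_a$, the stabilizer of $x+y$ lies in $W_a$. So $B/W_a\to B/W$ is \'etale at the image of $x+y$. Translation by $y$ commutes with $W_a$, so $B/W_a$ is smooth at the image of $x$.

Now apply Lemma \ref{divis} to $W_a$, noting that $\chi(X')$ divides $\chi(X_a)$. The Weyl groups, $G(3,3,n)$ and $G(4,4,n)$ are generated by $n$ reflections. Among them, $|W_a|\leq n!\,\chi(X_a)$ holds only in type $\rA_n$. Among the other blocks, Table \ref{table} and Definition \ref{blocks}(3) show that $|W_a|\leq2^nn!\,\chi(X_a)$ holds only for $G(4,2,2)$. If $p=2$, the roots of that block are supersingular, and Lemma \ref{divis}(2) would give $16\mid4$.

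\smallskip
\emph{Condition (2).} Put $Z=X\times Y$, let $q:Z\to B$ be the isogeny, and let $H=\Gamma\cap X$. By Lemma \ref{good blocks}, $P=X/W$ is smooth with $\chi(\cO_P)=1$. The quotient maps $Z\to Z/W=P\times Y$ and $B\to B/W$ are thus finite and flat of degree $|W|$.

On both $Z$ and $B$, the non-trivial inertia groups are the groups $\langle s_E\rangle$. A finite quadratic extension of discrete valuation rings, with involution $s$, is generated by one element $t$. Its different is then $(t-s(t))$, the ideal of the fixed scheme. So on both varieties the ramification divisor is $\sum_E\ker\iota_E^\dagger$, and the one on $Z$ is the pullback under $q$ of the one on $B$. For each of the two covers, the pullback of the discriminant is $|W|$ times the ramification divisor. Hence the source and the target of
\[Z\longrightarrow(Z/W)\times_{B/W}B\]
have the same discriminant over $Z/W$. Both are finite locally free over $Z/W$, and the map is generically an isomorphism of $W$-torsors. So it is an isomorphism.

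Translations by $H$ commute with $W$, so $H$ acts on $P$, and on $P\times Y$ over $B/W$. We have just shown that after the faithfully flat base change $B\to B/W$ this becomes the translation action on $Z$. Hence $H$ acts freely on $P$. By \cite[\S12, Theorem 2]{Mum}, $1=\chi(\cO_P)=|H|\,\chi(\cO_{P/H})$, and so $H=0$.
\end{proof}

\begin{rem}\label{missing}
Over $\C$, the block of type $G(4,2,2)$ is Example (c) of \cite{ALA22}, found in \cite{ALAQ}. Its polarization has type $(1,2)$. Gluing it to any elliptic curve with a polarization of degree $2$ gives a principally polarized threefold with smooth quotient. Example (c) is discarded in \cite[Lemma 3.6(4)]{ALA22} on the grounds that $K(\Xi)=X[1+i]$ is not fixed by the group. However, the three generators displayed there are congruent to the identity modulo $1+i$, so they do fix it. Theorem 1.1 of that article, which only asks for the existence of some group with smooth quotient, is not affected.
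\end{rem}

\subsection{A moduli-theoretic interpretation}

Let $k=\C$ and let $\mathcal A_g$ be the moduli space of principally polarized abelian varieties of dimension $g$. Each list of block types gives loci of a dimension that does not depend on the gluing.

\begin{proposition}
Fix a list of block types of total rank $n$, containing $c$ Weyl types. For every $g\geq n$, the glued triples of dimension $g$ with these types define a non-empty finite union of irreducible families in $\mathcal A_g$, each of dimension $c+\binom{g-n+1}{2}$.
\end{proposition}

\begin{proof}
A Weyl block with a level structure is parametrized by a modular curve, and the other blocks are rigid. There are finitely many choices for the isotropic subgroup $H=\Gamma\cap X$. Let $(1,\ldots,1,d_1,\ldots,d_s)$, with all $d_a>1$, be the type of the polarization induced on $X/H$. By \cite[Prop.~9.1]{Debarre}, the remaining data are a variety $Y$ of dimension $g-n\geq s$ and type $(1,\ldots,1,d_1,\ldots,d_s)$, together with an antisymplectic isomorphism $H^\perp/H\to K(\Xi_Y)$. A maximal $H$ has $s=0$, so such data exist. We obtain finitely many parameter spaces of the stated dimension. Their maps to $\mathcal A_g$ have finite fibers, because $\aut(B,\Theta_B)$ is finite, the subgroup $W$ determines $X/H$ and $Y$, and $|H|$ is bounded.
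\end{proof}

\section{Smooth quotients of Jacobians}

This section is devoted to Theorem \ref{jac}. Let $C$ have genus $g\geq2$. Since $J_C$ is indecomposable, no proper non-zero abelian subvariety has $\chi=1$. In particular there is no curve of degree $1$. For a root $E$, the composition $f_E$ of an Abel--Jacobi map with $\iota_E^\dagger$ has degree $2$, and it is separable because $g\geq2$. If $\sigma$ is its involution, then $s_E=-\sigma$. By Lemma \ref{pseudo}, the pseudoreflections of $J_C$ are thus exactly the negatives of the bielliptic involutions.

We need a refinement of the Castelnuovo--Severi inequality.

\begin{lemma}\label{genus}
If $E\neq F$ are roots of $J_C$ and $S=E+F$, then
\[g\leq\chi(S)+1\leq5-d(E,F).\]
\end{lemma}

\begin{proof}
Let $d=d(E,F)$. The sum map $E\times F\to S$ has degree $e=(4-d)/\chi(S)$, which gives the second inequality. The map $(f_E,f_F):C\to E\times F$ is birational onto its image $C''$, since the two involutions are distinct. The correspondence $C''$ has bidegree $(2,2)$ and induces a homomorphism of degree $d$, so $(C'')^2=8-2d$. The map factors through the dual isogeny $r:\hat S\to E\times F$. If $C'\subset\hat S$ is the image of $C$, then $r_*C'=C''$, so $r^*C''\equiv eC'$. Hence $(C')^2=(C'')^2/e=2\chi(S)$, and adjunction gives $g\leq\chi(S)+1$.
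\end{proof}

\begin{proof}[Proof of Theorem \ref{jac}]
Assume that $J_C/G$ is smooth. By Theorem \ref{smooth}, the triple is glued from blocks of type $\rA_m$, or $G(4,2,2)$ with $p\neq2$, and their product $X$ embeds in $J_C$. As $0\neq K(\Xi_X)=X\cap Y$, we have $\dim X<g$. In type $\rA_1^r$ we have $K(\Xi_X)=X[2]\subseteq Y[2]$, so $2r\leq g$. By Lemma \ref{genus}, there is only one root if $g\geq6$, all roots are orthogonal if $g=5$, and $G(4,2,2)$ does not occur if $g=4$. These restrictions leave exactly the listed types.

Conversely, assume that $G$ has one of the listed types. By Theorem \ref{smooth} we must show that $H=\ker(X\to J_C)$ is trivial. The image of $X$ is a proper subvariety, so its $\chi$, which is $\chi(X)/|H|$, exceeds $1$. This settles $\rA_1$, $\rA_2$ and $G(4,2,2)$, where $\chi(X)$ is prime. In type $\rA_1^2$ we have $g\geq4$, so $4/|H|\geq3$ by Lemma \ref{genus}, and $H=0$. In type $\rA_1\times\rA_2$, the two factors of $K(\Xi_X)$ have coprime orders. So $H$ is the product of its intersections with the two blocks, which are trivial. In type $\rA_3$,
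\[K(\Xi_X)=\{(x,x,x,x):x\in E[4]\}.\]
Its $2$-torsion lies in $\{(x,-x,y,-y)\}$, a product of two orthogonal roots. This product embeds in $J_C$ by the case $\rA_1^2$. Hence $H[2]=0$, and so $H=0$.

It remains to give examples over $\C$. Bielliptic curves exist in every genus and give $\rA_1$. On the Fermat quartic, an involution $\sigma$ given by a reflection of $\C^3$ is bielliptic, and $-\sigma$ acts on $T_0J_C=\C^3$ by that reflection. The transpositions of coordinates give $\rA_2$, and the maps
\[(x,y,z)\mapsto(-x,y,z),\quad(y,x,z),\quad(iy,-ix,z)\]
give $G(4,2,2)$. On Bring's curve $\sum x_a=\sum x_a^2=\sum x_a^3=0$ in $\PP^4$, of genus $4$, each transposition of coordinates has six fixed points and is therefore bielliptic. We get a group of type $\rA_4$, which has reflection subgroups of all five types listed for $g=4$. Finally, a smooth intersection of three diagonal quadrics in $\PP^4$ has genus $5$. Changing the sign of one coordinate is an involution with eight fixed points, hence bielliptic, and two such involutions give $\rA_1^2$.
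\end{proof}

\end{document}
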